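\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\vspace{8pt}\noindent\textbf{#1}:}
\newcommand{\done}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Matching-based Proof of the Coding Theorem for\\
Broadcast Channels with Correlated Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we revisit the transmission of correlated messages, modeled as the edges of a bipartite graph, over a discrete memoryless broadcast channel. Choi and Pradhan obtained an achievable rate region for this problem by forming a graph from jointly typical codewords and showing, with superexponential probability estimates, that every vertex has nearly the right degree. We give a short proof of the same theorem in which the degrees need no analysis. The graph is assembled from perfect matchings and is therefore exactly semi-regular. Reliability follows from one second moment, a change of measure, and Birkhoff's theorem on doubly stochastic matrices. We also give a short proof of the companion theorem on representing correlated sources by graphs.
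\end{abstract}

\section{Introduction}

Suppose that one transmitter observes two correlated sources and must deliver one of them to each receiver of a broadcast channel. A modular design would compress the sources into a common message and two private messages \cite{GW}, and pass these to a channel code built for independent messages, such as Marton's \cite{Marton,EV}. Han and Costa \cite{HC} showed that this design can fail where joint coding succeeds. Choi and Pradhan \cite{CP} proposed to keep the two modules and to enrich the interface between them. In their framework the admissible pairs of private messages are the edges of a nearly semi-regular bipartite graph. Their main theorem \cite[Theorem 1]{CP} gives growth rates for the vertex sets and degrees of graphs whose edges can be sent reliably over a given channel. A companion result \cite[Theorem 3]{CP} treats the source coding module.

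The proof of the main theorem in \cite{CP} takes bins of random codewords as vertices, and joins two bins when they contain a jointly typical pair. Most of the work goes into showing that all of the exponentially many degrees are close to their targets. The lower bound rests on a covering estimate with superexponentially small failure probability, imported from separate work \cite[Lemma 1]{CP}. The upper bound is a Chernoff argument conditioned on the contents of a bin. Decoding is then analyzed with the Markov lemma for strongly typical sequences. Large deviations of such random graphs were studied further in \cite{Nazari}, and sharp doubly exponential covering bounds were derived from Talagrand's inequality in \cite{LYV}. These works address the covering estimate rather than the way it is used, and we know of no other proof of the theorem. The recent bipartite graph treatment of deterministic broadcast channels in \cite{QCP} concerns independent messages.

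We now summarize the present approach. The error probability is an average over edges, so a few poor edges do no harm. We can therefore impose the degrees by construction. We split the vertices on each side into groups of a common size $K$, and place one perfect matching between every left group and every right group. Any choice of matchings gives an exactly semi-regular graph, and it remains to show that the best matching is good on average. The likelihood ratios between the codewords of two groups form a $K\times K$ matrix whose rows and columns sum to about one. By Birkhoff's theorem, the best matching does about as well as a pair of bins selected according to this matrix. Such a pair behaves as if it contained codewords drawn from the target joint distribution, so it is decoded correctly.

This proves the whole region of \cite[Theorem 1]{CP}, including the common message and the boundary points, and removes the slack in the degrees. Besides Birkhoff's theorem, it uses only the weak law of large numbers and first and second moments. It needs no concentration inequality, covering lemma, strong typicality or Markov lemma, and it uses no result of \cite{CP}.

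The individual ingredients have known origins. The binned codebooks and the use of a second moment go back to \cite{Marton,EV}, and threshold decoding to \cite{Shannon}. Groups of bins appear in \cite{CP} as ``super-bins'', where they serve to bound degrees from below. Weighting pairs of codewords by their likelihood ratio is due to Yassaee, Aref and Gohari \cite{YAG}, and the accompanying change of measure is familiar from the likelihood encoder \cite{SCP}. The second moment of a truncated weighted sum is used by Liu, Yassaee and Verd\'u \cite{LYV}, who also apply Hall's theorem to a different question, the duality between covering and sampling. An encoder that picks its input to minimize a conditional error probability appears in \cite{LCV}. The trimming step in Lemma \ref{lem:round} is the rounding procedure of Altschuler, Weed and Rigollet \cite[Lemma 7]{AWR}. Our contribution is to build the message graph from matchings and to use the likelihood ratios as a fractional matching.

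Section \ref{sec:prelim} fixes notation and Section \ref{sec:problem} describes the graphs. The channel coding theorem is proved in Section \ref{sec:channel}, with three short lemmas verified in the Appendix. Section \ref{sec:source}, which is independent of Section \ref{sec:channel}, treats the source coding theorem. Section \ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

All alphabets are finite, logarithms are to base 2, and $[M]=\{1,\ldots,M\}$. Bold letters denote sequences of length $n$. When a distribution $p$, or one of its marginals or conditionals, is applied to bold letters, the $n$-fold product is meant. A broadcast channel $p(y_1,y_2|x)$ is memoryless and has no feedback. The letter $a\in\{1,2\}$ indexes the receivers.

A square matrix with nonnegative entries is \emph{doubly stochastic} if each row and each column sums to one. We use the following classical consequence of Hall's marriage theorem.

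\vspace{6pt}\noindent\textbf{Birkhoff's theorem} \cite{Birkhoff}, \cite[Chapter 5]{vLW}. \emph{Every doubly stochastic matrix is a convex combination of permutation matrices.}

\section{Problem Formulation}\label{sec:problem}

The definitions in this and the following sections are those of \cite{CP}, with vertices labeled by pairs.

\begin{dfn}
A graph has \emph{parameters} $(\Delta_0,\Delta_1,\Delta_2,\Delta_1',\Delta_2',\mu)$ if it is a disjoint union of $\Delta_0$ bipartite graphs such that
\begin{itemize}
\item the $m$th has left vertices $(m,i)$, $i\in[\Delta_1]$, and right vertices $(m,j)$, $j\in[\Delta_2]$;
\item all left degrees lie between $\Delta_2'/\mu$ and $\Delta_2'\mu$, and all right degrees lie between $\Delta_1'/\mu$ and $\Delta_1'\mu$.
\end{itemize}
It is \emph{semi-regular} if this holds with $\mu=1$, and hence with every $\mu>1$.
\end{dfn}

We write $(m,i,j)$ for the edge joining the left vertex $(m,i)$ to the right vertex $(m,j)$. Here $m$ is the common message, and $i$ and $j$ are the private messages. The rates $(R_0,R_1,R_2,R_1',R_2')$ are the exponents of $(\Delta_0,\Delta_1,\Delta_2,\Delta_1',\Delta_2')$, and are nonnegative.

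\section{Broadcast Channels with Correlated Messages}\label{sec:channel}

\subsection{Summary of Results}

\begin{dfn}
An $(n,\tau)$-\emph{transmission system} for a graph $G$ and a broadcast channel consists of an encoder $f:E(G)\to\mc{X}^n$ and decoders $g_a:\mc{Y}_a^n\to[\Delta_0]\times[\Delta_a]$ with
\[
1-\tau=\frac{1}{|E(G)|}\sum_{(m,i,j)\in E(G)}
\Pr\big[g_1(\mf{Y}_1)=(m,i),\ g_2(\mf{Y}_2)=(m,j)\ \big|\ \mf{X}=f(m,i,j)\big].
\]
A rate tuple is \emph{achievable} for the channel if, for every $\e>0$ and all large $n$, some graph has such a system with $\tau<\e$, $\frac1n\log\mu<\e$, and
\begin{equation}\label{eq:rates}
\tfrac1n\log\Delta_0>R_0-\e,\qquad \tfrac1n\log\Delta_a>R_a-\e,\qquad \tfrac1n\log\Delta_a'>R_a'-\e\qquad(a=1,2).
\end{equation}
\end{dfn}

\begin{thm}\label{thm:channel}
Let $(Z,U,V,X,Y_1,Y_2)$ have distribution $p(z,u,v,x)p(y_1,y_2|x)$. Every rate tuple with $0\le R_a'\le R_a$ for $a=1,2$ and
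\begin{gather*}
R_0\le\min\{I(Z;Y_1),I(Z;Y_2)\},\qquad R_1\le I(U;Y_1|Z),\qquad R_2\le I(V;Y_2|Z),\\
R_1+R_2'=R_1'+R_2\le I(U;Y_1|Z)+I(V;Y_2|Z)-I(U;V|Z)
\end{gather*}
is achievable. Moreover, the graphs can be taken to be semi-regular.
\end{thm}

\begin{rem}
\emph{Without its last sentence, this is Theorem 1 of \cite{CP}. The condition $0\le R_a'\le R_a$ says that a degree does not exceed the size of the opposite side. It is implicit in the statement in \cite{CP} and explicit in the proof there, and it cannot be dropped. For instance, take $Y_1=Y_2=X=U$ uniform on $\{0,1\}$, with $Z$ and $V$ constant. The tuple $(0,0,0,1,1)$ meets the other conditions but calls for about $4^n$ edges, of which at most $2^n$ can be decoded.}
\end{rem}

\subsection{Proof of Theorem \ref{thm:channel}}

Write $I_1=I(U;Y_1|Z)$, $I_2=I(V;Y_2|Z)$, $J=I(U;V|Z)$, and $\kappa=R_1-R_1'=R_2-R_2'\ge0$.

\step{Choice of parameters} Given $\e>0$, fix $\theta\in(0,1)$ and then $\delta>0$ so that $6\delta\le(1-\theta)R<\e$ for every nonzero $R\in\{R_0,R_1,R_2\}$. Put
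\[
\Delta_0=\lfloor2^{n\theta R_0}\rfloor,\qquad K=\lfloor2^{n\theta\kappa}\rfloor,\qquad \Delta_a'=\lfloor2^{n\theta R_a'}\rfloor,\qquad \Delta_a=K\Delta_a'.
\]
Then (\ref{eq:rates}) holds for large $n$. The bins will have sizes $L_a=\lceil2^{n\ell_a}\rceil$, where $\ell_a=I_a-\theta R_a-2\delta$ if $R_a>0$, and $\ell_a=J+2\delta$ if $R_a=0$. In both cases $\ell_a>0$. We also have $\theta\kappa+\ell_1+\ell_2\ge J+2\delta$. This is clear if $R_1R_2=0$, and otherwise the sum rate condition gives
\[
\theta\kappa+\ell_1+\ell_2=I_1+I_2-\theta(R_1+R_2')-4\delta\ge J+(1-\theta)(R_1+R_2')-4\delta\ge J+2\delta.
\]
Hence, with $N=KL_1L_2$, $\gamma=2^{n(J+\delta)}$ and $\xi=2^{1-n\delta}$,
\begin{equation}\label{eq:sizes}
(\Delta_0-1)\,2^{-n(I(Z;Y_a)-\delta)}\le\xi,\qquad (\Delta_a-1)L_a\,2^{-n(I_a-\delta)}\le\xi,\qquad \gamma/N\le\xi.
\end{equation}
When $R_0=0$ or $R_a=0$, the corresponding left side is zero.

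\step{Random sequences and bin generation} Draw $\mf{Z}(m)$, $m\in[\Delta_0]$, independently from $p(\mf{z})$. Given these, and all independently, fill each bin $B(m,i)$, $i\in[\Delta_1]$, with $L_1$ words drawn from $p(\mf{u}|\mf{Z}(m))$, and each bin $C(m,j)$, $j\in[\Delta_2]$, with $L_2$ words drawn from $p(\mf{v}|\mf{Z}(m))$. Words in different positions are counted separately even if they are equal.

\step{Decoding} The receivers use the tests
\begin{gather}
p(\mf{y}_a|\mf{z})\ge2^{n(I(Z;Y_a)-\delta)}p(\mf{y}_a)\qquad(a=1,2),\label{eq:test0}\\
p(\mf{y}_1|\mf{z},\mf{u})\ge2^{n(I_1-\delta)}p(\mf{y}_1|\mf{z}),\qquad
p(\mf{y}_2|\mf{z},\mf{v})\ge2^{n(I_2-\delta)}p(\mf{y}_2|\mf{z}).\label{eq:test1}
\end{gather}
Receiver 1 finds the first $m$ for which $\mf{z}=\mf{Z}(m)$ passes (\ref{eq:test0}), and then the first $i$ for which some word of $B(m,i)$ passes (\ref{eq:test1}) with this $\mf{z}$. It outputs $(m,i)$, taking an index to be 1 if its search fails. Receiver 2 does the same with the bins $C(m,j)$.

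\step{Encoding} For every triple $(m,i,j)$, let
\[
\sigma(m,i,j)=\max_{\mf{x}}\Pr\big[g_1(\mf{Y}_1)=(m,i),\ g_2(\mf{Y}_2)=(m,j)\ \big|\ \mf{X}=\mf{x}\big],
\]
where the codebook is held fixed, and let $f(m,i,j)$ be a maximizing input.

\step{Graph generation} Split $[\Delta_a]$ into $\Delta_a'$ \emph{groups} of $K$ consecutive indices. A \emph{block} is a triple $(m,P,Q)$, where $m\in[\Delta_0]$, $P$ is a group in $[\Delta_1]$, and $Q$ is a group in $[\Delta_2]$. In each block choose a bijection $\pi:P\to Q$ that maximizes
\begin{equation}\label{eq:score}
\frac1K\sum_{i\in P}\sigma(m,i,\pi(i)),
\end{equation}
and put the $K$ edges $(m,i,\pi(i))$ into $G$. A left vertex has exactly one neighbor in each of the $\Delta_2'$ right groups, and a right vertex has exactly one in each of the $\Delta_1'$ left groups. So for every codebook, $G$ is semi-regular with the required parameters.

\step{Probability of error analysis} All blocks have $K$ edges, so $1-\tau$ is the average over blocks of the maximum of (\ref{eq:score}). Fix a block $(m,P,Q)$ and write $\sigma_{ij}=\sigma(m,i,j)$. We bound this maximum with a deterministic inequality.

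\begin{lem}\label{lem:round}
Let $0\le\sigma_{ij}\le1$ and $w_{ij}\ge0$ for $i\in P$, $j\in Q$, where $|P|=|Q|=K$. Put $r_i=\sum_jw_{ij}$ and $c_j=\sum_iw_{ij}$. Then, with the maximum taken over bijections $\pi:P\to Q$,
\[
\max_\pi\sum_i\sigma_{i\pi(i)}\ \ge\ \sum_{i,j}w_{ij}\sigma_{ij}-\sum_i|r_i-1|-\sum_j|c_j-1|.
\]
\end{lem}
\noindent{\it Proof:} See Appendix \ref{app:round}.

\vspace{6pt}
We apply it to the weights
\begin{equation}\label{eq:weights}
w_{ij}=\frac1N\sum_{\mf{u}\in B(m,i)}\ \sum_{\mf{v}\in C(m,j)}\lambda(\mf{Z}(m),\mf{u},\mf{v}),
\quad\text{where}\quad
\lambda=\rho\cdot1\{\rho\le\gamma\},\quad
\rho(\mf{z},\mf{u},\mf{v})=\frac{p(\mf{u},\mf{v}|\mf{z})}{p(\mf{u}|\mf{z})p(\mf{v}|\mf{z})}.
\end{equation}
Let $\eta$ be the probability, under $p(\mf{z},\mf{u},\mf{v},\mf{y}_1,\mf{y}_2)$, that $\rho>\gamma$ or that one of the four tests (\ref{eq:test0}), (\ref{eq:test1}) fails. The logarithm of each of the five likelihood ratios involved is a sum of $n$ i.i.d.\ terms whose mean is the corresponding mutual information. Hence $\eta\to0$ by the weak law of large numbers. In the next two lemmas the expectation is over the codebook.

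\begin{lem}\label{lem:sums}
For all $i\in P$ and $j\in Q$, both $\E|r_i-1|$ and $\E|c_j-1|$ are at most $\sqrt{2\eta+\xi}$.
\end{lem}
\noindent{\it Proof:} See Appendix \ref{app:sums}.

\begin{lem}\label{lem:plant}
For all $i\in P$ and $j\in Q$, we have $\E[w_{ij}\sigma_{ij}]\ge(1-\eta-4\xi)/K$.
\end{lem}
\noindent{\it Proof:} See Appendix \ref{app:plant}.

\vspace{6pt}
Take expectations in Lemma \ref{lem:round}, divide by $K$, and average over the blocks. This gives
\[
\E\,\tau\ \le\ \eta+4\xi+2\sqrt{2\eta+\xi}\ \longrightarrow\ 0.
\]
So for every large $n$ some codebook, together with its graph, has $\tau<\e$. \done

\begin{rem}
\emph{As in \cite{CP}, the graph is chosen together with the code, and the criterion is the average error over its edges. We make no claim about other graphs with the same parameters. If $Y_1$ is a function of $X$, taking $Z$ constant and $U=Y_1$ gives the direct part of the semi-deterministic capacity theorem \cite[Theorem 2]{CP}, now with semi-regular graphs.}
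\end{rem}

\section{Representation of Correlated Sources into Graphs}\label{sec:source}

\subsection{Summary of Results}

\begin{dfn}
A graph $G$ \emph{represents} $n$ samples of a memoryless source $p(s,t)$ with error $\tau$ if some encoder maps $(\mf{S},\mf{T})$ to an edge of $G$ so that, except with probability $\tau$, one decoder recovers $\mf{S}$ from its left end and another recovers $\mf{T}$ from its right end. A rate tuple is \emph{achievable} for the source if, for every $\e>0$ and all large $n$, there is such a graph with $\tau<\e$, $\frac1n\log\mu<\e$, and
\[
\tfrac1n\log\Delta_0<R_0+\e,\qquad \tfrac1n\log\Delta_a<R_a+\e,\qquad \tfrac1n\log\Delta_a'<R_a'+\e\qquad(a=1,2).
\]
\end{dfn}

The next result is Theorem 3 of \cite{CP}, with a constant in place of the subexponential slack $\mu$. Here too the degrees can be imposed by construction, because unused edges cause no errors.

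\begin{thm}\label{thm:source}
For any $p(z|s,t)$, every rate tuple with
\[
R_0\ge I(S,T;Z),\quad R_1\ge H(S|Z),\quad R_2\ge H(T|Z),\quad R_1'\ge H(S|T,Z),\quad R_2'\ge H(T|S,Z)
\]
is achievable, and one can take $\mu=2$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:source}}

Fix $0<\delta<\e/2$. Put $\Delta_0=\lceil2^{n(I(S,T;Z)+2\delta)}\rceil$ and
\[
K=\lceil2^{nI(S;T|Z)}\rceil,\quad \Delta_1'=\lceil2^{n(H(S|T,Z)+\delta)}\rceil,\quad \Delta_2'=\lceil2^{n(H(T|S,Z)+\delta)}\rceil,\quad \Delta_a=K\Delta_a'.
\]
Then $\Delta_1$ and $\Delta_2$ have exponents $H(S|Z)+\delta$ and $H(T|Z)+\delta$, and the rate conditions hold for large $n$.

\step{Graph generation} Draw $\mf{Z}(m)$, $m\in[\Delta_0]$, independently from $p(\mf{z})$. Let $F(\mf{z})$ be the set of pairs $(\mf{s},\mf{t})$ with $p(\mf{s},\mf{t}|\mf{z})>0$ and
\[
p(\mf{s}|\mf{z})\ge1/\Delta_1,\qquad p(\mf{t}|\mf{z})\ge1/\Delta_2,\qquad p(\mf{s}|\mf{t},\mf{z})\ge1/\Delta_1',\qquad p(\mf{t}|\mf{s},\mf{z})\ge1/\Delta_2'.
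\]
A distribution has at most $\Delta$ atoms of mass at least $1/\Delta$. So $F(\mf{Z}(m))$, viewed as a set of edges, touches at most $\Delta_1$ left and $\Delta_2$ right vertices, with left degrees at most $\Delta_2'$ and right degrees at most $\Delta_1'$. Label these vertices injectively by elements of $[\Delta_1]$ and $[\Delta_2]$. On the same label sets, add the edges of $K$ disjoint complete bipartite graphs, each with $\Delta_1'$ left and $\Delta_2'$ right vertices. The union has all left degrees in $[\Delta_2',2\Delta_2']$ and all right degrees in $[\Delta_1',2\Delta_1']$. It is the $m$th part of $G$.

\step{Encoding and decoding} The encoder outputs the edge that carries $(\mf{S},\mf{T})$ in the first $F(\mf{Z}(m))$ containing this pair, or an arbitrary edge if there is none. Each decoder outputs the sequence attached to its vertex, if there is one.

\step{Probability of error analysis} We use the standard covering argument of rate-distortion theory \cite{CT,Verdu}. Put $\gamma=2^{n(I(S,T;Z)+\delta)}$. Let $\beta=\beta(\mf{s},\mf{t})$ be the probability, under $p(\mf{z}|\mf{s},\mf{t})$, that $(\mf{s},\mf{t})\in F(\mf{z})$ and $p(\mf{z}|\mf{s},\mf{t})\le\gamma p(\mf{z})$. The weak law of large numbers gives $\E\,\beta(\mf{S},\mf{T})\to1$. The sets $F(\mf{Z}(m))$ contain $(\mf{s},\mf{t})$ independently, each with probability at least $\beta/\gamma$. So all of them miss it with probability at most
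\[
\exp(-\beta\Delta_0/\gamma)\le\exp(-\beta2^{n\delta})\le1-\beta+\exp(-2^{n\delta}),
\]
where the last step is convexity in $\beta\in[0,1]$. Averaging over the source gives $\E\,\tau\to0$, so for every large $n$ some choice of the words $\mf{Z}(m)$ has $\tau<\e$. \done

\section{Conclusion}\label{sec:conclusion}

We have reproved the channel and source coding theorems of \cite{CP} without estimating the degrees of any random graph. For the channel, a union of perfect matchings has the right degrees automatically, and Birkhoff's theorem turns likelihood ratios into good matchings. For the source, counting bounds the degrees from above and spare edges bound them from below. The question raised in \cite{CP} of when the graphs of the two modules can be made to coincide is not addressed here.

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:round}}\label{app:round}

Scale every row of $(w_{ij})$ whose sum exceeds one down to sum one, and then do the same for the columns. The first step increases no column sum, so the total weight removed is at most $\sum_i|r_i-1|+\sum_j|c_j-1|$. Since $\sigma_{ij}\le1$, the quantity $\sum w_{ij}\sigma_{ij}$ falls by at most this amount.

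Now no row or column sum exceeds one. If some row sums to less than one, then so does some column, and we raise their common entry until one of the two sums reaches one. This does not lower $\sum w_{ij}\sigma_{ij}$, and after at most $2K$ such steps the matrix is doubly stochastic. For this matrix, Birkhoff's theorem shows that $\sum w_{ij}\sigma_{ij}$ is a convex combination of the numbers $\sum_i\sigma_{i\pi(i)}$, and so is at most their maximum. \done

\section{Proof of Lemma \ref{lem:sums}}\label{app:sums}

The row sum $r_i$ is the average of $N=L_1\cdot KL_2$ terms $\lambda(\mf{Z}(m),\mf{u},\mf{v})$, one for each word $\mf{u}$ in $B(m,i)$ and each word $\mf{v}$ in the bins of the group $Q$. The mean of a term is the probability of $\{\rho\le\gamma\}$ under $p(\mf{z},\mf{u},\mf{v})$, which lies in $[1-\eta,1]$. Since $\lambda\le\gamma$, the square of a term has mean at most $\gamma$. Since $\lambda\le\rho$,
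\begin{equation}\label{eq:avg}
\sum_{\mf{v}}p(\mf{v}|\mf{z})\lambda(\mf{z},\mf{u},\mf{v})\le1,\qquad
\sum_{\mf{u}}p(\mf{u}|\mf{z})\lambda(\mf{z},\mf{u},\mf{v})\le1.
\end{equation}
Of two distinct terms, the second uses a word, $\mf{u}$ or $\mf{v}$, from a position that the first does not use. Given $\mf{Z}(m)$, this word is independent of the others. Averaging over it first and using (\ref{eq:avg}), we see that the product of the two terms has mean at most one. Therefore $\E\,r_i^2\le1+\gamma/N\le1+\xi$, and
\[
(\E|r_i-1|)^2\le\E(r_i-1)^2\le(1+\xi)-2(1-\eta)+1=2\eta+\xi.
\]
A column sum is an average of $KL_1\cdot L_2=N$ such terms, and the same argument applies. \done

\section{Proof of Lemma \ref{lem:plant}}\label{app:plant}

Write $\mf{Z}=\mf{Z}(m)$, and let $\mf{U}$ and $\mf{V}$ be the words in fixed positions of $B(m,i)$ and $C(m,j)$. The sum in (\ref{eq:weights}) has $L_1L_2=N/K$ terms, so it suffices to show that $\E[\lambda(\mf{Z},\mf{U},\mf{V})\sigma_{ij}]\ge1-\eta-4\xi$.

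Multiply the probability of each codebook by $\rho(\mf{Z},\mf{U},\mf{V})$. The result is a probability law $\tilde P$ under which $(\mf{Z},\mf{U},\mf{V})$ has distribution $p(\mf{z},\mf{u},\mf{v})$, while all other words are generated as before. Under $\tilde P$, draw $\mf{X}$ from $p(\mf{x}|\mf{Z},\mf{U},\mf{V})$ and send it through the channel. For a fixed codebook, a random input succeeds with probability at most $\sigma_{ij}$, which is the maximum over inputs. Hence
\begin{equation}\label{eq:plant}
\E[\lambda\,\sigma_{ij}]=\E_{\tilde P}\big[1\{\rho\le\gamma\}\,\sigma_{ij}\big]\ \ge\ \tilde P\big[\rho\le\gamma,\ g_1(\mf{Y}_1)=(m,i),\ g_2(\mf{Y}_2)=(m,j)\big].
\end{equation}

The tuple $(\mf{Z},\mf{U},\mf{V},\mf{Y}_1,\mf{Y}_2)$ now has exactly the product distribution $p$. So with probability $1-\eta$ we have $\rho\le\gamma$ and the words $\mf{Z},\mf{U},\mf{V}$ pass their tests. In that case Receiver 1 can err only in one of two ways.
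\begin{itemize}
\item Some $\mf{Z}(m')$ with $m'\ne m$ passes (\ref{eq:test0}). Such a word has law $p(\mf{z})$ and is independent of $\mf{Y}_1$, so the ratio $p(\mf{Y}_1|\mf{Z}(m'))/p(\mf{Y}_1)$ has mean one. By Markov's inequality the word passes with probability at most $2^{-n(I(Z;Y_1)-\delta)}$.
\item Some word $\mf{U}'$ of a bin $B(m,i')$ with $i'\ne i$ passes (\ref{eq:test1}). Given $(\mf{Z},\mf{Y}_1)$, such a word has law $p(\mf{u}|\mf{Z})$, so the ratio $p(\mf{Y}_1|\mf{Z},\mf{U}')/p(\mf{Y}_1|\mf{Z})$ has mean one. The word passes with probability at most $2^{-n(I_1-\delta)}$.
\end{itemize}
There are $\Delta_0-1$ words of the first kind and $(\Delta_1-1)L_1$ of the second. By the union bound and (\ref{eq:sizes}), each of the two events has probability at most $\xi$. The same holds for Receiver 2. Thus the right side of (\ref{eq:plant}) is at least $1-\eta-4\xi$. \done

\end{document}
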